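# The Decay Exponent and the Diversity–Multiplexing Tradeoff of the Badr–Belfiore Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full-rate lattice code for the multiple-access channel cannot have non-vanishing determinants, and its decay function measures how fast the determinants tend to zero. We determine this function for the two-user Badr–Belfiore code up to a subpolynomial factor: $D(N_1,N_2)=(N_1N_2)^{-1+o(1)}$. In particular, the decay exponent of the code is $2$. We then prove that, despite this decay, the code achieves the optimal diversity–multiplexing tradeoff (DMT) for all multiplexing gains and any number of receive antennas. Both proofs reduce to factorization in the maximal order of a number field. We also show that almost every full-rate square multiuser lattice code with $k$ transmit antennas in total has decay exponent $k(k-1)$.

## I. Introduction and background

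In a single-user algebraic space-time code, determinants are bounded away from zero because they are norms of algebraic integers. In the multiple-access channel (MAC), the users choose their rows of the code matrix independently. At full rate, the pigeonhole principle then produces arbitrarily small determinants [3].

The basic example is the code of Badr and Belfiore [1] for two single-antenna users, called the BB code below. Coronel, Gärtner and Bölcskei [2] gave a sufficient condition for DMT optimality in the MAC and related it, for this code, to the decay of the minimum determinant. Lahtonen, Vehkalahti, Lu, Hollanti and Viterbo [3] studied the decay function in detail; see also [4]. They bounded the decay exponent above by $2$ with a Liouville argument. A sequence of small determinants led them to the lower estimate $5/3$, and the exact value was left open.

The condition of [2] turned out to be too demanding [4], so it does not decide whether the BB code is DMT optimal. Other DMT optimal codes were constructed in [5], and decay bounds for more users and antennas were given in [6]. This account of [1]–[6] is from memory, and none of our proofs depends on it.

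Our results are the following.

- The decay exponent of the BB code is exactly $2$. The Liouville bound is sharp up to a subpolynomial factor for all pairs of constellation sizes, and up to a constant for infinitely many equal sizes.
- The BB code achieves the whole optimal MAC tradeoff in Rayleigh fading. The same holds for its analogues over every quadratic extension of $\mathbb Q(i)$.
- For any numbers of users and antennas, we find the decay exponent of almost every code.

We do not determine the smallest exponent that an arbitrary code can have.

Consider $U\ge2$ users with $t$ antennas each, and put $k=Ut$. A *full-rate square multiuser lattice code* assigns to user $j$ a lattice $\Lambda_j\subset\mathbb C^{t\times k}$ of rank $2tk$. Stacking matrices $X_j\in\Lambda_j$ gives a $k\times k$ matrix $X$. The *decay function* and the *decay exponent* are
$$
D(N_1,\dots,N_U)=\min_{0<\|X_j\|\le N_j}|\det X|,\qquad
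\delta=\limsup_{N\to\infty}\frac{-\log D(N,\dots,N)}{\log N}.
$$
A change of norm changes each $N_j$ by a bounded factor, so it does not affect $\delta$.

We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if also $B\ll A$. Constants may depend on the code, the numbers of antennas, and an arbitrarily small $\varepsilon>0$ where one appears. We put $x^+=\max(x,0)$.

Section II defines the two-user codes and counts their small determinants. Section III determines the decay of the BB code, and Section IV contains the DMT analysis. Typical codes are treated in Section V.

## II. Two-user codes from maximal orders

Let $L\subset\mathbb C$ be a quadratic extension of $\mathbb Q(i)$, with nontrivial automorphism $\sigma$ and maximal order $\mathcal O$. Put
$$
\|x\|=\max(|x|,|\sigma x|),\qquad \mathcal O(N)=\{x\in\mathcal O:\|x\|\le N\}.
$$
Then $|\mathcal O(N)|\asymp N^4$ for $N\ge1$. Since $x\,\sigma x$ is a Gaussian integer,
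$$
|x|\,|\sigma x|\ge1\qquad(0\ne x\in\mathcal O).\tag{1}
$$

Fix $\gamma\in\mathbb Z[i]\setminus\{0,\pm1\}$. The code $\mathcal C(L,\gamma)$ consists of the matrices
$$
X(x_1,x_2)=\begin{pmatrix}x_1&\sigma x_1\\ \gamma x_2&\sigma x_2\end{pmatrix},\qquad x_1,x_2\in\mathcal O.
$$

**Example 2.1.** The BB code has $L=\mathbb Q(i,\sqrt5)$ and $\gamma=i$. Here $\mathcal O=\mathbb Z[i,\tau]$, where $\tau=(1+\sqrt5)/2$ and $\sigma\tau=-\tau^{-1}$. For shaping, one may multiply both $x_j$ by a fixed nonzero $\alpha\in L$. This multiplies $X$ on the right by $\operatorname{diag}(\alpha,\sigma\alpha)$, and changes only the constants below.

The determinant depends on the two users through a single product. If $y=x_1\,\sigma x_2$ and $\Delta=\det X(x_1,x_2)$, then
$$
\Delta=y-\gamma\,\sigma y,\qquad \Delta+\gamma\,\sigma\Delta=(1-\gamma^2)y.\tag{2}
$$
Thus $\Delta\in\mathcal O$ determines $y$, and $\Delta\ne0$ whenever $x_1x_2\ne0$. We first count the possible values of $\Delta$, and then the pairs giving each value.

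**Lemma 2.1.** *Let $A,B>0$. The number of nonzero $z\in\mathcal O$ with $|z|\le A$ and $|\sigma z|\le B$ is $O(A^2B^2)$. It is zero if $AB<1$.*

*Proof.* The second claim follows from (1). If $AB\ge1$, cover the disc $|z|\le A$ by $O(A^2B^2)$ squares of diameter less than $1/(2B)$. The difference $w$ of two of our elements in the same square satisfies $|w||\sigma w|<1$. Hence $w=0$. ∎

**Lemma 2.2.** *Let $R\ge2$ and $y\ne0$. The equation $x_1\,\sigma x_2=y$ has $O(R^\varepsilon)$ solutions with $x_1,x_2\in\mathcal O(R)$, uniformly in $y$.*

*Proof.* If there is a solution, the absolute norm of $y$ is at most $R^8$. By the standard divisor bound, $y\mathcal O$ has $O(R^{\varepsilon/2})$ ideal divisors. The ideal $x_1\mathcal O$ is one of them.

By (1), we have $R^{-1}\le|x_1|\le R$. Two admissible generators of the same ideal therefore differ by a unit $u$ with $\bigl|\log|u|\bigr|\le2\log R$. The field $L$ has two complex places and no real ones, so Dirichlet's unit theorem gives $O(\log R)$ such units. Finally, $x_1$ determines $x_2$. ∎

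**Proposition 2.3.** *Let $N_1,N_2,A>0$. The number of pairs of nonzero elements $x_j\in\mathcal O(N_j)$ with $|\det X(x_1,x_2)|\le A$ is*
$$
O\bigl(A^2(N_1N_2)^{2+\varepsilon}\bigr).
$$
*There are no such pairs unless $(1+|\gamma|)AN_1N_2\ge1$.*

*Proof.* By (1), we may assume $N_1,N_2\ge1$. Equation (2) gives $\Delta\ne0$ and $|\sigma\Delta|\le(1+|\gamma|)N_1N_2$. Lemma 2.1 proves the last assertion and leaves $O(A^2N_1^2N_2^2)$ values of $\Delta$. Each determines $y$, and Lemma 2.2 applies with $R=2N_1N_2$. ∎

## III. The decay function of the Badr–Belfiore code

In this section the code is that of Example 2.1. Proposition 2.3 gives $D(N_1,N_2)\ge1/(2N_1N_2)$.

To approach this bound, we make $\Delta$ twice a small unit and divide the corresponding $y$ between the users. The idea of factoring such a sequence is from [3], [4]. We choose the exponent so that $y$ has enough cyclotomic factors to be divided in any proportion.

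### A. Cyclotomic factors

Let $\mathcal K=\{35\cdot3^j:j\ge1\}$. We write $\varphi$ for Euler's function and $\Phi_d$ for the $d$th cyclotomic polynomial. The first lemma says that the members of $\mathcal K$ are $\varphi$-practical in the sense of Thompson [7].

**Lemma 3.1.** *Let $K\in\mathcal K$. Every integer $a$ with $0\le a\le K$ equals $\sum_{d\in\mathcal D}\varphi(d)$ for some set $\mathcal D$ of divisors of $K$.*

*Proof.* Suppose the subset sums of a list are all the integers in $[0,S]$. After adjoining a positive integer $b\le S+1$, they are all the integers in $[0,S+b]$.

For $K=105$, the values of $\varphi(d)$ are $1,2,4,6,8,12,24,48$, and they can be adjoined in this order. Passing from $K=35\cdot3^j$ to $3K$ adds the values
$$
2\cdot3^j,\quad 8\cdot3^j,\quad 12\cdot3^j,\quad 48\cdot3^j.
$$
The totals before these four steps are $35\cdot3^j$, $37\cdot3^j$, $45\cdot3^j$ and $57\cdot3^j$. Each step is allowed, and the claim follows by induction. ∎

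**Lemma 3.2.** *If $K\in\mathcal K$ and $|z|\le\tau^{-2}$, then $\sum_{d\mid K}\bigl|\log|\Phi_d(z)|\bigr|<10$.*

*Proof.* Use $\Phi_d(z)=\prod_{f\mid d}(z^f-1)^{\mu(d/f)}$. Since $K$ has three distinct prime factors, each $f$ occurs with a nonzero exponent for at most eight values of $d$. Also $\bigl|\log|1-w|\bigr|\le2|w|$ for $|w|\le1/2$. The sum is therefore at most
$$
16\sum_{f\ge1}\tau^{-2f}=16/\tau<10.\qquad ∎
$$

**Proposition 3.3.** *Let $K\in\mathcal K$, let $m\ge1$ be odd, and let $K=a_1+a_2$ with integers $a_j\ge0$. There are nonzero $x_1,x_2\in\mathcal O$ such that*
$$
\det X(x_1,x_2)=2\tau^{-Km},\qquad \|x_j\|\le e^{10}\tau^{ma_j}.
$$
*Moreover, $\|x_j\|=1$ if $a_j=0$.*

*Proof.* Put $y=\tau^{-Km}-i\tau^{Km}$. Since $Km$ is odd, $\sigma y=-\tau^{Km}+i\tau^{-Km}$. Hence
$$
y-i\,\sigma y=2\tau^{-Km}.
$$
Choose $\zeta\in\{i,-i\}$ with $\zeta^K=i$, and put $z=\zeta\tau^{2m}$. Since $\sum_{d\mid K}\varphi(d)=K$,
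$$
y=-\tau^{-Km}(z^K-1)=-\prod_{d\mid K}\pi_d,\qquad
\pi_d=\tau^{-m\varphi(d)}\Phi_d(z)\in\mathcal O.
$$
The identity $|\Phi_d(z)|=|z|^{\varphi(d)}|\Phi_d(1/z)|$ gives
$$
|\pi_d|=\tau^{m\varphi(d)}|\Phi_d(1/z)|,\qquad
|\sigma\pi_d|=\tau^{m\varphi(d)}|\Phi_d(\sigma z)|.
$$
Both $1/z$ and $\sigma z$ have absolute value $\tau^{-2m}$, so Lemma 3.2 applies to them.

By Lemma 3.1, choose $\mathcal D$ with $\sum_{d\in\mathcal D}\varphi(d)=a_1$. Set
$$
x_1=-\prod_{d\in\mathcal D}\pi_d,\qquad
x_2=\prod_{d\mid K,\ d\notin\mathcal D}\sigma\pi_d.
$$
Then $x_1\,\sigma x_2=y$, so (2) gives the determinant. Lemma 3.2 gives the bounds on $\|x_j\|$. If $a_j=0$, the corresponding product is empty. ∎

### B. The decay exponent

**Theorem 3.4.** *There is an absolute constant $C$ such that, for all $N_1,N_2\ge1$, the BB code satisfies*
$$
\frac1{2N_1N_2}\le D(N_1,N_2)\le
\frac{\exp\bigl(C\sqrt{\log(2N_1N_2)}\bigr)}{N_1N_2}.
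$$
*In particular, its decay exponent is $2$, and the upper limit defining it is a limit. Furthermore, $D(N,N)\le C/N^2$ for arbitrarily large $N$.*

*Proof.* The lower bound is contained in Proposition 2.3. For the upper bound, put
$$
\ell_j=\bigl(\log_\tau(e^{-10}N_j)\bigr)^+,\qquad
\ell=\ell_1+\ell_2=\log_\tau(N_1N_2)+O(1).
$$
If $\ell<105^2$, then $N_1N_2$ is bounded, and the pair $x_1=x_2=1$ suffices.

Otherwise choose $K\in\mathcal K$ with $\sqrt\ell\le K<3\sqrt\ell$. Let $m$ be the largest odd integer with $(K+1)m\le\ell$. Then $1\le m\le\sqrt\ell$, and maximality gives
$$
Km>\ell-m-2K-2\ge\ell-7\sqrt\ell-2.
$$
Take $a_1=\min(K,\lfloor\ell_1/m\rfloor)$ and $a_2=K-a_1$. Clearly $ma_1\le\ell_1$. If $a_2>0$, then
$$
ma_2=Km-ma_1\le(\ell-m)-(\ell_1-m)=\ell_2.
$$

Let $x_1,x_2$ be given by Proposition 3.3. If $a_j>0$, then $\ell_j>0$ and $\|x_j\|\le e^{10}\tau^{\ell_j}=N_j$. If $a_j=0$, then $\|x_j\|=1\le N_j$. Therefore
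$$
D(N_1,N_2)\le2\tau^{-\ell+7\sqrt\ell+2},
$$
which proves the upper bound.

For the last assertion, take any $K\in\mathcal K$, with $m=1$ and $a_1=(K+1)/2$. For $N=e^{10}\tau^{(K+1)/2}$ we obtain
$$
D(N,N)\le2\tau^{-K}=2e^{20}\tau/N^2.\qquad ∎
$$

## IV. Diversity–multiplexing tradeoff analysis

We return to a general code $\mathcal C(L,\gamma)$. Let $\rho$ be the signal-to-noise ratio and $n\ge1$ the number of receive antennas. User $j$ has multiplexing gain $r_j\ge0$ and chooses $x_j\in\mathcal O(N_j)$, where $N_j=\rho^{r_j/2}$. This gives $r_j\log_2\rho+O(1)$ bits per channel use. The receiver observes
$$
Y=\sqrt\rho\,H\widehat X+Z,\qquad
\widehat X=\operatorname{diag}(N_1^{-1},N_2^{-1})\,X(x_1,x_2).
$$
Here $H$ and $Z$ are independent $n\times2$ matrices with i.i.d. standard complex Gaussian entries. The receiver knows $H$ and uses joint maximum-likelihood decoding. Constant factors in the transmit power do not affect the exponents.

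Let $d_{m,n}$ be the piecewise linear function through the points $(j,(m-j)(n-j))$ for $0\le j\le\min(m,n)$, extended by zero to the right [8]. Put
$$
d^*(r_1,r_2)=\min\{d_{1,n}(r_1),\ d_{1,n}(r_2),\ d_{2,n}(r_1+r_2)\}.
$$
By the outage bound of Tse, Viswanath and Zheng [9], every scheme with these multiplexing gains has error probability at least $\rho^{-d^*+o(1)}$.

The matching upper bound will reduce to the following inequality.

**Lemma 4.1.** *Let $0\le r\le2$, $0\le u\le v\le1$ and $3u+v\le2r$. If $n=1$, assume also that $u=0$. Then*
$$
F(u,v):=(n-1)(1-u)+(n+1)(1-v)+2(u+v-r)^+
$$
*is at least $\min\{n(1-r/2),\,d_{2,n}(r)\}$.*

*Proof.* If $n=1$, then $F=2(1-v)+2(v-r)^+\ge2(1-r)^+=d_{2,1}(r)$.

Let $n\ge2$. In the region $u+v\le r$, the sum of the first two terms is at least its value at $v=\min(1,r)$, $u=(r-1)^+$. That value is $d_{2,n}(r)$.

In the region $u+v>r$,
$$
F=2n-2r-(n-3)u-(n-1)v.
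$$
For $n=2$, this equals $4-2r+(u+v)-2v$, which is at least $2-r$. For $n\ge3$, we have
$$
(n-3)u+(n-1)v=\frac{n-3}{3}(3u+v)+\frac{2n}{3}v
\le\frac{2(n-3)r}{3}+\frac{2n}{3}.
$$
Hence $F\ge\frac{4n}{3}(1-r/2)\ge n(1-r/2)$. ∎

**Theorem 4.2.** *For all $n\ge1$ and $r_1,r_2\ge0$, the code $\mathcal C(L,\gamma)$ has error probability $\rho^{-d^*(r_1,r_2)+o(1)}$. In particular, the BB code is DMT optimal.*

*Proof.* Only the upper bound is needed. We may assume $r_1,r_2<1$, since otherwise $d^*=0$. Put $r=r_1+r_2$ and $\eta=2\rho^{-1/2}\log\rho$.

The probability that $\|Z\|_F$ or $\|H\|_F$ exceeds $\log\rho$ decays faster than any power of $\rho$. Outside this event, a decoding error implies
$$
\|H\widehat X(x_1,x_2)\|_F\le\eta\tag{3}
$$
for some $(x_1,x_2)\ne(0,0)$ with $x_j\in\mathcal O(2N_j)$.

*One user in error.* If only $x_j$ is nonzero, (1) and (3) show that column $j$ of $H$ has length at most $\eta N_j$. The probability of this is
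$$
O\bigl((\eta N_j)^{2n}\bigr)=\rho^{-n(1-r_j)+o(1)},
$$
as required.

*Both users in error.* Now $\widehat X$ is invertible. Its singular values $s_1\ge s_2$ satisfy $s_1\ll1$ and, by Proposition 2.3, $s_2\ge\rho^{-O(1)}$.

Let $\lambda_1^2\ge\lambda_2^2$ be the eigenvalues of $H^*H$, and condition on them. The top eigenvector $\xi$ may be taken uniformly distributed on the unit sphere of $\mathbb C^2$. Put
$$
a=\min(1,\eta/\lambda_1),\qquad b=\min(1,\eta/\lambda_2),
$$
with $b=1$ if $\lambda_2=0$. If $w$ is the top left singular vector of $\widehat X$, then
$$
\|H\widehat X\|_F\ge
\max\{\lambda_2s_1,\ \lambda_1s_2,\ \lambda_1s_1|\langle\xi,w\rangle|\}.
$$
Thus (3) requires $s_1\ll b$ and $s_2\ll a$. Since $|\langle\xi,w\rangle|^2$ is uniform on $[0,1]$, a fixed $\widehat X$ satisfies (3) with conditional probability at most
$$
\min\{1,\eta^2/(\lambda_1s_1)^2\}\ll a^2/s_1^2.\tag{4}
$$

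Divide the matrices into $O(\log^2\rho)$ dyadic classes $S_l/2<s_l\le S_l$, $l=1,2$. In such a class,
$$
\|x_j\|\le S_1N_j,\qquad |\det X|\le S_1S_2N_1N_2.
$$
By Proposition 2.3, the class has $O(\rho^{2r+\varepsilon}S_1^6S_2^2)$ members. It is empty unless $S_1^3S_2\rho^r\gg1$. Multiply by (4) and sum over the classes with $S_1\ll b$ and $S_2\ll a$. The conditional probability that (3) holds for some pair of nonzero $x_j$ is then
$$
O\bigl(\rho^{2r+2\varepsilon}a^4b^4\bigr),
\quad\text{and is zero unless } b^3a\rho^r\gg1.\tag{5}
$$

*Averaging over the channel.* Write $b^2=\rho^{-u}$ and $a^2=\rho^{-v}$. Since we may assume $\lambda_1\le\log\rho$, we have $0\le u\le v\le1$. Also $u=0$ when $n=1$. By (5), the conditional probability is $O(\rho^{-2(u+v-r)^++2\varepsilon})$, and it vanishes unless $3u+v\le2r+o(1)$.

For $n\ge2$, the Wishart density of $\mu_l=\lambda_l^2$ is proportional to
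$$
(\mu_1\mu_2)^{n-2}(\mu_1-\mu_2)^2e^{-\mu_1-\mu_2},
$$
which is at most $\mu_1^n\mu_2^{n-2}$. Since $\mu_2\le\eta^2\rho^u$ and $\mu_1\le\eta^2\rho^v$, integration gives
$$
\Pr(u\le u_0,\ v\le v_0)\le
\rho^{-(n-1)(1-u_0)-(n+1)(1-v_0)+o(1)}.
$$
This also holds for $n=1$, where $\mu_1$ has density $\mu_1e^{-\mu_1}$.

Cover $[0,1]^2$ by finitely many closed squares of side $\varepsilon$. For large $\rho$, only squares meeting the region of Lemma 4.1 contribute. Their total contribution is at most $\rho^{-\min F+O(\varepsilon)}$, where the minimum is over that region. Finally,
$$
\min F\ge\min\{n(1-r/2),d_{2,n}(r)\}\ge d^*(r_1,r_2),
$$
because $r/2\le\max(r_1,r_2)$. Letting $\varepsilon\to0$ completes the proof. ∎

**Remark 4.1.** Theorems 3.4 and 4.2 show why the minimum determinant alone is a poor guide to the tradeoff of this code. Determinants nearly as small as the Liouville bound occur at every constellation size. By Proposition 2.3, there are too few of them to lower the diversity.

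## V. The decay exponent of a typical code

We now allow any $U\ge2$ and $t\ge1$. Put $k=Ut$ and $M=2tk$. A code is given by real-linear isomorphisms $A_j:\mathbb R^M\to\mathbb C^{t\times k}$, with $\Lambda_j=A_j\mathbb Z^M$.

**Theorem 5.1.** *For Lebesgue-almost all $(A_1,\dots,A_U)$, the decay exponent is $k(k-1)$.*

*Proof.* We may use the equivalent measure under which the basis matrices have i.i.d. standard complex Gaussian entries. For a tuple $z=(z_1,\dots,z_U)$ of nonzero integer vectors, let $G(z)$ be the stack of the matrices $A_jz_j/|z_j|$. It is a standard complex Gaussian matrix, and the code matrix satisfies
$$
\det X(z)=\det G(z)\prod_j|z_j|^t.
$$
By Gram–Schmidt, $|\det G(z)|^2$ is a product of independent gamma variables of shapes $1,\dots,k$. Conditioning on all but the first gives
$$
\Pr(|\det G(z)|\le\beta)\le\beta^2/(k-1)!.\tag{6}
$$
We measure the size of a user's codeword by $|z_j|$.

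*The inequality $\delta\le k(k-1)$.* By (6) and the union bound,
$$
\Pr\bigl(D(N,\dots,N)\le N^{-k(k-1)-\varepsilon}\bigr)
\ll N^{-2k(k-1)-2\varepsilon}
\Bigl(\sum_{0<|z_1|\le N}|z_1|^{-2t}\Bigr)^U.
$$
The right side is $O(N^{-2\varepsilon})$, since $U(M-2t)=2k(k-1)$. The Borel–Cantelli lemma along powers of $2$, together with the monotonicity of $D$, proves the inequality almost surely.

*The reverse inequality.* Let $\mathcal P$ contain one vector from each pair $\pm z_1$ of primitive integer vectors with $N/2\le|z_1|\le N$. Then $|\mathcal P^U|\asymp N^{2k^2}$. Put $\beta=N^{-k^2}$.

For $z\in\mathcal P^U$, let $E_z$ be the event that $|\det G(z)|\le\beta$ and every row of the cofactor matrix of $G(z)$ has length at least $1$. There are matrices of rank $k-1$ whose cofactor rows all have length greater than $1$. The determinant is a submersion near such a matrix. Together with (6), this gives $\Pr(E_z)\asymp\beta^2$. Thus the number $W$ of events that occur satisfies $\mathbb EW\asymp1$.

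For $z\ne z'$, let $\theta(z,z')$ be the largest sine of an angle between $z_j$ and $z'_j$. Distinct members of $\mathcal P$ are not parallel, so $\theta\ge N^{-2}$.

Choose a user $j$ attaining this maximum. Condition on everything except the first rows of that user's basis matrices. The corresponding rows of $G(z)$ and $G(z')$ have the form
$$
g\qquad\text{and}\qquad \pm\sqrt{1-\theta^2}\,g+\theta g',
$$
where $g,g'$ are independent standard complex Gaussian vectors. Their cofactor rows are fixed by the conditioning. Both must have length at least $1$ for $E_z\cap E_{z'}$ to occur. Exposing $g$ and then $g'$ gives
$$
\Pr(E_z\cap E_{z'})\le\beta^4/\theta(z,z')^2.
$$

For fixed $z$, counting lattice points in tubes shows that $O\bigl(N^U(1+\vartheta N)^{U(M-1)}\bigr)$ tuples $z'$ have $\theta(z,z')\le\vartheta$. A dyadic sum over $N^{-2}\le\vartheta\le1$ yields
$$
\sum_{z'\ne z}\theta(z,z')^{-2}\ll N^{U+4}+N^{UM}\ll N^{2k^2}.
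$$
Hence $\mathbb EW^2\ll1$. By the Cauchy–Schwarz inequality, $\Pr(W>0)\ge c>0$ for all large $N$.

If $W>0$, then $D(N,\dots,N)\le N^k\beta=N^{-k(k-1)}$. This happens for infinitely many integers $N$ with probability at least $c$. Thus $\Pr(\delta\ge k(k-1))>0$.

Replacing the $\Lambda_j$ by commensurable lattices does not change $\delta$. The event $\delta\ge k(k-1)$ is therefore invariant under right translation by $\mathrm{GL}_M(\mathbb Q)^U$. This subgroup is dense in $\mathrm{GL}_M(\mathbb R)^U$, so it acts ergodically by translation. The event has full measure. ∎

**Remark 5.1.** The algebraic codes of [6] have decay exponent at most $k(U-1)$. For single-antenna users, this bound equals the typical exponent. For $t\ge2$, where those codes use noncommutative division algebras, it is strictly smaller.

## VI. Conclusions and suggestions for further research

The BB code has decay exponent $2$, and it achieves the optimal multiple-access DMT for all multiplexing gains and all numbers of receive antennas. Both facts come from the product $x_1\,\sigma x_2$ in the maximal order. Cyclotomic factorizations produce very small determinants, while the divisor bound limits their number.

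Two questions remain. We have not shown that every code for two single-antenna users has exponent at least $2$; Theorem 5.1 shows only that better codes would form a null set. Also, Section III uses the fact that $\gamma=i$ is a root of unity. For other values of $\gamma$, the code is DMT optimal and has exponent at most $2$, but we do not know whether equality holds.

## References

[1] M. Badr and J.-C. Belfiore, "Distributed space-time block codes for the non cooperative multiple access channel," *Proc. Int. Zurich Seminar on Communications*, 2008.

[2] P. Coronel, M. Gärtner and H. Bölcskei, "Selective-fading multiple-access MIMO channels: Diversity-multiplexing tradeoff and dominant outage event regions," preprint, 2009.

[3] J. Lahtonen, R. Vehkalahti, H.-f. Lu, C. Hollanti and E. Viterbo, "On the decay of the determinants of multiuser MIMO lattice codes," *Proc. IEEE Information Theory Workshop*, 2010.

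[4] H.-f. Lu, J. Lahtonen, R. Vehkalahti and C. Hollanti, "Remarks on the criteria of constructing MIMO-MAC DMT optimal codes," *Proc. IEEE Information Theory Workshop*, 2010.

[5] H.-f. Lu, C. Hollanti, R. Vehkalahti and J. Lahtonen, "DMT optimal codes constructions for multiple-access MIMO channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[6] T. Ernvall, J. Lahtonen, H.-f. Lu and R. Vehkalahti, "An error event sensitive tradeoff between rate and coding gain in MIMO MAC," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[7] L. Thompson, "Polynomials with divisors of every degree," *J. Number Theory*, vol. 132, 2012.

[8] L. Zheng and D. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[9] D. Tse, P. Viswanath and L. Zheng, "Diversity-multiplexing tradeoff in multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 50, 2004.
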